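\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\rk}{\mathrm{rk}}

\title{Optimal degree--separation trade-off in high-dimensional clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree that a polynomial needs in order to cluster $n$ points from a mixture of $K$ isotropic Gaussians in dimension $p\geq n$, below the spectral threshold. Let $\bar\Delta^2$ be the separation and let $\rho=n\bar\Delta^4/(pK^2)$. For $1/K\leq\rho<1$, we prove that polynomials fail up to a degree of order $(p/\bar\Delta^4)\log^2(1/\rho)$. Previous bounds did not exceed degree $(p/\bar\Delta^4)^{1/9}$. For large $K$ and $\rho\geq K^{-1+\delta}$, we construct matching polynomials, and in a wide sub-range we show that the exact leading constant is $e$. In particular, when $K\geq n^{1/2+\delta}$, the barrier at logarithmic degree is $\bar\Delta^2\asymp\sqrt{p\log n}$, which is the separation achieved by hierarchical clustering. The lower bound rests on a new inequality for the joint cumulants of a random partition.
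\end{abstract}

\section{Introduction}
In high dimension, the known efficient algorithms for clustering a Gaussian mixture need a much larger separation than exhaustive search. We describe this gap, degree by degree, for polynomial estimators.

\paragraph{Set-up.}
The data are $Y_i=\mu_{k_i}+E_i\in\R^p$ for $i\in[n]$. The labels $k_i\in[K]$ and the means $\mu_k$ are unknown, and the $E_i$ are independent $\mathcal N(0,I_p)$ vectors. The means are random, with $\|\mu_k-\mu_l\|^2\approx2\bar\Delta^2$. The task is to estimate $\1_{k_1=k_2}$ with a polynomial of degree at most $D$ in the data.

\paragraph{Known barriers.}
Let $p\geq n$. Even, Giraud and Verzelen \cite{EGV24} showed that the information threshold is $\bar\Delta^2\asymp\sqrt{pK\log(K)/n}$. Polynomial-time algorithms \cite{GV19,EGV24} succeed when
\begin{equation}\label{eq:easy}
\bar\Delta^2\gtrsim\sqrt{pK^2/n}\ \wedge\ \sqrt{p\log n}.
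\end{equation}
Theorem 1 of \cite{EGV24} states that degree $D$ fails when $\bar\Delta^2\ll D^{-6}(\sqrt{pK^2/n}\wedge\sqrt p)$. At logarithmic degree, \cite{EGV25} improved this to $\bar\Delta^2<\sqrt{pK^2/n}\wedge(\sqrt p/\log^9n)$. The first term is the exact spectral (BBP) threshold conjectured in \cite{Lesieur}. The best dependence on $D$ that we know of is in \cite[Theorem 2]{Even26}. With no missing entries, it requires $D^9<p/\bar\Delta^4$ and $D^5\leq p$. Two questions remain.
\begin{enumerate}
\item Is \eqref{eq:easy} the barrier at logarithmic degree, with no logarithmic loss?
\item How does the barrier move towards the information threshold as $D$ grows?
\end{enumerate}

\paragraph{Our contribution.}
Set
\begin{equation}\label{eq:par}
\lambda=\frac{\bar\Delta^2}{\sqrt p},\qquad \rho=\frac{n\lambda^2}{K^2},\qquad L=\log\pa{K\wedge\rho^{-1}}.
\end{equation}
The BBP threshold is $\rho=1$.
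\begin{enumerate}
\item For every $K\geq2$ and $\rho<1$, we prove a non-asymptotic lower bound up to degree $cL^2/\lambda^2$. For large $L$, it holds up to degree $(e-o(1))L^2/\lambda^2$ (Theorem \ref{thm:lower}).
\item For large $K$ and $\rho\geq K^{-1+\delta}$, we construct polynomials of degree $O((1+L)^2/\lambda^2+\log K)$ that succeed. In a sub-range, degree $(e+o(1))L^2/\lambda^2$ suffices (Theorem \ref{thm:upper}).
\end{enumerate}
These results answer the second question as follows.
\begin{center}
\begin{tabular}{c|c|c}
$\vphantom{\Big|}\log n\lesssim D\lesssim n/K^2$ & $\log K\vee(n/K^2)\lesssim D\leq nK^{-1-\delta}$ & No constraint \cite{EGV24}\\ \hline
$\vphantom{\Bigg|}\sqrt{\dfrac{pK^2}{n}}$ & $\sqrt{\dfrac pD}\,\log\pa{\dfrac{DK^2}{n}}$ & $\sqrt{\dfrac{pK\log K}{n}}$
\end{tabular}\\ \medskip
\textit{Order of the barrier on $\bar\Delta^2$ for $p\geq n$. The first column is matched by \eqref{eq:easy}.}
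\end{center}
The answer to the first question is yes for $K\lesssim\sqrt{n/\log n}$ and for $K\geq n^{1/2+\delta}$. It is no for $K\asymp\sqrt n$.

\paragraph{Literature review.}
Our lower bound starts from the cumulant inequality of Schramm and Wein \cite{SW22}. We then condition on the labels, as proposed in \cite{EGV25}. Our new ingredient is a bound on the resulting cumulants (Lemma \ref{lem:cum}). We prove it by integrating out one variable at a time, a device used for other cumulant bounds, for instance in \cite{IMZ}.

Trade-offs between degree and signal strength are known in rank-one models. They were obtained for testing in sparse PCA in \cite{DKWB}. For estimation, \cite{SoW25} reaches degree $c\lambda^{-2}$ for a planted submatrix with mean $\lambda$, and \cite{FJSW} reaches degree $o(n)$ in the spiked Wigner model. For block models with more than $\sqrt n$ communities, see \cite{CMSW,CGV}. Clustering in smaller dimension involves other barriers \cite{CV1,CV2,CV3}.

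Our polynomials count weighted subgraphs, like the self-avoiding paths of \cite{HS17} and the regular templates of \cite{CV3}. We average over many graphs of growing degree, and we cancel the fluctuations of the count by an extrapolation.

\paragraph{Outline and notation.}
Section \ref{sec:lower} contains the lower bound, Section \ref{sec:upper} the upper bound, and Section \ref{sec:disc} a discussion. The theorems are proved in the appendices.

We write $(a)_b=a(a-1)\cdots(a-b+1)$, and $[z^d]F$ for the coefficient of $z^d$ in $F$. The $g$-th moment of $\mathcal N(0,1)$ is $m_g$. For even $g$, Stirling's formula gives $(g/e)^{g/2}\leq m_g\leq\sqrt2(g/e)^{g/2}$. The constants $c,C$ may change from line to line.

\section{Low-degree lower bound}\label{sec:lower}

\begin{definition}\label{def:prior}
Let $K\geq2$ and $\eps^2=\bar\Delta^2/p$. The labels are i.i.d.\ uniform on $[K]$. The means are i.i.d.\ and independent of the labels and of the noise. Their law is $\mathcal N(0,\eps^2I_p)$ under the \emph{Gaussian prior}, and uniform on $\{-\eps,\eps\}^p$ under the \emph{hypercube prior}.
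\end{definition}

Theorem 1 of \cite{EGV24} is stated for the hypercube prior, with a remark extending it to the Gaussian prior. The Gaussian prior is the one used in \cite{Lesieur,EGV25,Even26}. Let $M_{ii'}=\1_{k_i=k_{i'}}$, $x=M_{12}$, and
\[\MMSE_{\leq D}=\inf_{\deg f\leq D}\E[(f(Y)-x)^2].\]
By exchangeability, this is the quantity studied in \cite{EGV24}. The best constant estimator has risk $1/K-1/K^2$.

\begin{thm}\label{thm:lower}
Consider the Gaussian prior, with any $n,p,K$, and assume $\rho<1$.
\begin{itemize}
\item[(i)] There are numerical constants $c,C>0$ such that, if $D\leq c\min(L^2/\lambda^2,\,pL,\,p)$, then
\begin{equation}\label{eq:lower}
\MMSE_{\leq D}\geq\frac1K-\frac1{K^2}\pa{1+\frac{C\lambda^2e^{C\lambda^2}}{(1-\rho)^2}}.
\end{equation}
\item[(ii)] For each $\delta\in(0,1)$ there is $C_\delta$ such that \eqref{eq:lower} holds with $C=C_\delta$ whenever
\[L\geq C_\delta,\qquad D\leq(1-\delta)\,e\,L^2/\lambda^2\qquad\text{and}\qquad D\leq\delta p.\]
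\end{itemize}
\end{thm}

Let $\rho$ be bounded away from $1$. The bound \eqref{eq:lower} equals $1/K-(1+o(1))/K^2$ when $\lambda\to0$. It equals $(1-o(1))/K$ when $K\to\infty$ and $\lambda^2$ is at most a small multiple of $\log K$. If $p\geq n$ and $\rho\geq1/K$, then $L^2/\lambda^2\leq pL^2/K$, so the conditions involving $p$ only affect the constants.

The result extends to the hypercube prior for moderate degrees.

\begin{prop}\label{prop:cube}
For each $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. If $\rho\leq1-\delta$ and $D\leq c_\delta\min(p^{1/3},\bar\Delta^2/\rho)$, then both parts of Theorem \ref{thm:lower} hold under the hypercube prior, with $C$ depending on $\delta$.
\end{prop}

For $p\geq n$ we have $\bar\Delta^2/\rho\geq K$, so the extra condition holds for $D\leq c_\delta(p^{1/3}\wedge K)$.

\paragraph{Sketch of the proof.}
We have to bound joint cumulants of the variables $M_{ii'}$, indexed by the edges of a multigraph on $v$ rows. We show that such a cumulant is at most $K^{1-v}\prod_i\omega(d_i)$, where the $d_i$ are the degrees. Here $\omega(2)=1$, the weight $\omega(d)$ is bounded up to $d\approx\log K$, and beyond that point $\omega(d)^2\approx Kd!/(\log K)^d$. It is essential that $\omega(d)$ grows like $\sqrt{d!}$ and not like $d!$. We obtain this by integrating out the labels in increasing order of degree.

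Since the bound factorizes over the rows, the sum over all multigraphs is a coefficient of an explicit power series. We estimate it at $z\approx\lambda\sqrt{D/e}$. Each row then contributes about $\rho e^z$, which is small as long as $D<eL^2/\lambda^2$.

\section{Matching upper bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
For each $\delta\in(0,1/2]$ there is $C_\delta$ such that the following holds under the Gaussian prior. Assume $p\geq n$, $K\geq C_\delta$, $K^{-1+\delta}\leq\rho\leq1$ and $\lambda^2\leq\log K$. Then $\MMSE_{\leq D}\leq\delta/K$ in each of the following cases:
\begin{itemize}
\item[(i)] $D\geq C_\delta\pa{(1+L)^2/\lambda^2+\log K}$;
\item[(ii)] $D\geq(1+\delta)\,e\,L^2/\lambda^2$, with $K^{-1/2}\leq\rho\leq1/C_\delta$, $\lambda\leq1$ and $\lambda\wedge\rho\leq K^{-\delta}$.
\end{itemize}
\end{thm}

For example, let $p\geq n$, $K\to\infty$, $\bar\Delta^2\leq\sqrt p$ and $K^{-1/2}\leq\rho\leq K^{-\delta}$. Then $K\cdot\MMSE_{\leq D}$ drops from $1-o(1)$ to $o(1)$ at
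\[D=(e+o(1))\,\frac{p}{\bar\Delta^4}\,\log^2\pa{\frac{pK^2}{n\bar\Delta^4}}.\]
In terms of the separation, the two theorems give the following.

\begin{cor}\label{cor}
For each $\delta\in(0,1/2]$ there are $c,C_\delta>0$ such that the following holds under the Gaussian prior. Assume $p\geq n$, $K\geq C_\delta$ and $C_\delta(\log K\vee n/K^2)\leq D\leq nK^{-1-\delta}$. Let $\Delta_D^2=\sqrt{p/D}\,\log(DK^2/n)$. Then
\[\MMSE_{\leq D}\geq\frac{1-\delta}K\ \text{ if }\bar\Delta^2\leq c\Delta_D^2,\qquad\qquad\MMSE_{\leq D}\leq\frac\delta K\ \text{ if }\bar\Delta^2\geq C_\delta\Delta_D^2.\]
\end{cor}

\begin{proof}
Let $y=DK^2/n\in[C_\delta,K^{1-\delta}]$ and write $\bar\Delta^2=A\Delta_D^2$. Then $\lambda^2D=A^2\log^2y$, $\rho=A^2\log^2(y)/y$ and $\lambda^2\leq A^2\log(K)/C_\delta$. For $A\leq c$ we have $L\geq\frac12\log y$, and Theorem \ref{thm:lower}(i) applies.

Now let $A$ be a large constant, and let $C_\delta$ be large compared with $A$. Then $1/y\leq\rho\leq1$ and $L\leq\log y$, and Theorem \ref{thm:upper}(i) applies. Larger separations reduce to this one by adding independent noise to $Y$ and rescaling. Averaging the estimator over this noise increases neither its degree nor its risk.
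\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{Consequences for the computational barrier}
Let $p\geq n\geq K$, and fix $A,\delta>0$.

\paragraph{Few clusters.} Let $K^2=o(n)$ and $\rho\leq1-\delta$. By Theorem \ref{thm:lower}(i), polynomials fail up to degree $c_\delta n/K^2$. For fixed $K$ this degree is linear in $n$.

\paragraph{Many clusters.} Let $K\geq n^{1/2+\delta}$ and $\bar\Delta^2\leq c_{A,\delta}\sqrt{p\log n}$. Then $L\geq\delta\log n$ for large $n$, so degree $A\log n$ fails. Single linkage succeeds at a constant multiple of this separation \cite{EGV24}. The factor $\sqrt{\log n}$ in \eqref{eq:easy} is therefore part of the low-degree barrier.

\paragraph{Critical number of clusters.} Let $K\asymp\sqrt n$ and $D=A\log n$ with $A$ large. By Corollary \ref{cor}, the barrier is $\bar\Delta^2\asymp\sqrt{p/\log n}\,\log\log n$. This is below the value $\sqrt p$ given by \eqref{eq:easy}.

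\subsection{Limitations}
Theorem \ref{thm:upper} does not cover small $K$, nor the range $\rho=K^{-1+o(1)}$ next to the information threshold. We do not know whether $e$ is the right constant outside case (ii). For the hypercube prior we only prove the lower bound, and only for the degrees of Proposition \ref{prop:cube}. When $K>p$, stronger lower bounds are known at logarithmic degree \cite{CV3}. Finally, our results concern degrees and not running times. The heuristic linking the two has counterexamples; see the discussion in \cite{CV3}.

\appendix

\section{Proof of Theorem \ref{thm:lower}}

Write $s=1/K$ and $X_{ij}=\mu_{k_i,j}$, and let $\kappa$ denote the joint cumulant. We view $\alpha\in\N^{n\times p}$ as a multiset of entries and set $\kappa_\alpha=\kappa(x,(X_{ij})_{(i,j)\in\alpha})$. Theorem 2.2 of \cite{SW22} gives
\begin{equation}\label{eq:SW}
\MMSE_{\leq D}\geq\E[x^2]-\sum_{|\alpha|\leq D}\frac{\kappa_\alpha^2}{\alpha!}=s-s^2-\sum_{1\leq|\alpha|\leq D}\frac{\kappa_\alpha^2}{\alpha!}.
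\end{equation}
We use three standard facts.
\begin{itemize}
\item[(F1)] A cumulant vanishes if its arguments split into two non-empty independent families.
\item[(F2)] The law of total cumulance \cite{Bri}: $\kappa(W_1,\dots,W_q)=\sum_\pi\kappa\big((\kappa((W_l)_{l\in A}\mid\mathcal F))_{A\in\pi}\big)$, where $\pi$ runs over the partitions of $[q]$. An $\mathcal F$-measurable $W_l$ contributes only as a singleton of $\pi$.
\item[(F3)] If $|V_1\cap V_2|\leq1$, then $(M_{ii'})_{i,i'\in V_1}$ and $(M_{ii'})_{i,i'\in V_2}$ are independent. Indeed, they are independent given the common label, and their conditional laws do not depend on it.
\end{itemize}

Let $\xi=\log(1+K/2)$ and $\xi_*=4^{-1/\xi}\xi$. Since $\xi\geq\log2\vee\frac12\log K$, we have
\begin{equation}\label{eq:xi}
\xi_*\geq e^{-2}\xi\geq0.09\vee\tfrac1{15}\log K,\qquad\xi_*\geq\xi-\log4\geq\log(K/8).
\end{equation}
Define $\omega_0(d)^2=16$ for $d\leq\xi$, and $\omega_0(d)^2=4e^\xi d!\,\xi_*^{-d}$ for $d>\xi$. Set $\omega(2)=1$, and $\omega(d)=\omega_0(d)$ for $d\geq3$. For a multiset $B$ of rows, let $M_B$ be the indicator that the labels are constant on $B$.

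\begin{lem}\label{lem:cum}
Let $B_1,\dots,B_q$, with $q\geq2$, be multisets of rows of sizes at least $2$. Suppose that they involve $v$ distinct rows, and let $d_i$ be the total multiplicity of row $i$. The cumulant $\kappa(M_{B_1},\dots,M_{B_q})$ vanishes unless each $B_l$ shares at least two distinct rows with the union of the others. Moreover, for a numerical constant $C$,
\[|\kappa(M_{B_1},\dots,M_{B_q})|\leq s^{v-1}\prod_{i:\,d_i\geq2}\omega(d_i)\prod_{l:\,|B_l|>2}C^{|B_l|}.\]
\end{lem}

\begin{lem}\label{lem:Omega}
Let $\Omega(z)=\sum_{d\geq2}\omega(d)^2z^d/d!$ and $\Psi(z)=2\Omega(z)/z^2$. There is a numerical constant $C_1$ such that $\Psi(z)\leq e^{C_1z}$ on $[0,\xi_*/2]$, and $\Psi(z)\leq C_1e^z/\eta$ on $[0,(1-\eta)\xi_*]$ for every $\eta\in(0,1)$.
\end{lem}

We first deduce the theorem from these lemmas. Given the labels, $X$ is centered Gaussian with $\E[X_{ij}X_{i'j'}\mid k]=\eps^2M_{ii'}\1_{j=j'}$. By (F2),
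\begin{equation}\label{eq:wick}
\kappa_\alpha=\eps^{|\alpha|}\sum_\pi\kappa\pa{x,(M_B)_{B\in\pi}}.
\end{equation}
Here $\pi$ runs over the partitions of $\alpha$ into pairs of entries from a same column, and a pair is identified with its multiset of rows. The number of such $\pi$, multiplied by $\eps^{|\alpha|}$, equals $\E\prod_{i,j}\mu_{1,j}^{\alpha_{ij}}$.

Let $|\alpha|=2d\geq2$, and let $d_1,\dots,d_n$ be the row sums of $\alpha$. We apply Lemma \ref{lem:cum}, counting $x$ as the pair $\{1,2\}$. It shows that $\kappa_\alpha=0$ unless $d_1,d_2\geq1$ and $d_i\neq1$ for $i\geq3$. In that case,
\[|\kappa_\alpha|\leq s\,\omega(d_1+1)\,\omega(d_2+1)\prod_{i\geq3:\,d_i>0}\big(s\,\omega(d_i)\big)\ \E\prod_{i,j}\mu_{1,j}^{\alpha_{ij}}.\]
Summing over the $\alpha$ with these row sums, the multinomial theorem gives
\[\sum_\alpha\frac1{\alpha!}\Big(\E\prod_{i,j}\mu_{1,j}^{\alpha_{ij}}\Big)^2=\frac{\E\langle\mu_1,\mu_2\rangle^{2d}}{\prod_id_i!}=\frac{\eps^{4d}m_{2d}\prod_{l=0}^{d-1}(p+2l)}{\prod_id_i!}\leq\frac{\lambda_*^{2d}m_{2d}}{\prod_id_i!},\]
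where $\lambda_*^2=\lambda^2(1+D/(2p))$. The last step is the inequality between arithmetic and geometric means. Summing over the row sums, we get $\sum_{|\alpha|=2d}\kappa_\alpha^2/\alpha!\leq s^2A_d$ with
\[A_d=\lambda_*^{2d}\,m_{2d}\,[z^{2d}]\ \Omega'(z)^2\exp\pa{ns^2\Omega(z)}.\]
This series has non-negative coefficients. We evaluate it at $z=\lambda_*\sqrt{2d\tau}$, for some $\tau\in(0,1]$. With $\rho_*=ns^2\lambda_*^2$, we obtain
\begin{equation}\label{eq:saddle}
A_d\leq\sqrt2\,\Omega'(z)^2\exp\Big(-d\big[1+\log\tau-\tau\rho_*\Psi(z)\big]\Big).
\end{equation}
By \eqref{eq:SW}, it remains to bound $\sum_{1\leq d\leq D/2}A_d$. By convexity, $\Omega'(z)\leq\Omega(z')/(z'-z)$ for $z'>z$.

\medskip\noindent\textbf{Part (i).} Take $\tau=1$. For small $c$ we have $\lambda_*^2\leq2\lambda^2$, $\rho_*\leq\rho e^{L/4}$ and $z\leq\sqrt{2c}\,L$. Hence $C_1z\leq L/4$, and $2z\leq\xi_*/2$ by \eqref{eq:xi}. Lemma \ref{lem:Omega} gives $\rho_*\Psi(z)\leq\rho e^{L/2}\leq\sqrt\rho$ and $\Omega'(z)\leq2ze^{2C_1z}$. Therefore
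\[A_d\leq C\lambda^2d\,\exp\pa{4C_1z-(1-\sqrt\rho)d}.\]
If $\rho\geq1/4$, then $z\leq C$. Otherwise $1-\sqrt\rho\geq1/2$, and we use $4C_1z\leq d/4+C\lambda^2$. In both cases $A_d\leq C\lambda^2e^{C\lambda^2}d\,e^{-(1-\sqrt\rho)d/2}$. Summing over $d$ proves \eqref{eq:lower}.

\medskip\noindent\textbf{Part (ii).} Take $\tau=(1+\delta/4)/e$. Since $\lambda_*^2\leq(1+\delta/2)\lambda^2$, we have $z\leq(1-\delta/8)L$. For large $L$, \eqref{eq:xi} shows that $z'=(1+\delta/32)z$ is at most $(1-\delta/32)\xi_*$. Lemma \ref{lem:Omega} then gives $\Omega'(z)\leq C_\delta ze^{2z}$ and $\rho_*\Psi(z)\leq C\delta^{-1}e^{-\delta L/8}\leq\delta/8$. The bracket in \eqref{eq:saddle} is thus at least $\log(1+\delta/4)-\delta/16\geq\delta/8$. Since $4z\leq\delta d/16+C_\delta\lambda^2$, we get $A_d\leq C_\delta\lambda^2e^{C_\delta\lambda^2}d\,e^{-\delta d/16}$. Summing over $d$ completes the proof.\qed

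\subsection{Integrating out the labels one at a time}

Lemma \ref{lem:cum} follows from a more general statement that is suited to induction. Let $V$ be a finite set of vertices with i.i.d.\ uniform labels. A \emph{pattern} $P$ is a possibly empty family of disjoint subsets of $V$, called blocks, each of size at least $2$. Let $M_P$ be the indicator that the labels are constant on each block.

A product of such indicators is again of this form, obtained by merging the blocks that intersect. If $j$ belongs to a block of $P$, then integrating $M_P$ over $k_j$ gives $sM_{P-j}$. Here $P-j$ is obtained by deleting $j$, and by discarding its block if it becomes a singleton.

Given patterns $P_1,\dots,P_q$, let $\mathcal H$ be the graph on $V$ that joins two vertices when they share a block of some $P_l$. Its rank $\rk(\mathcal H)$ is $|V|$ minus its number of connected components. Let $q_i$ be the number of patterns that contain $i$. For $y\geq1$, define
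\[\Theta_m(y)=\sum_{\pi}\ \prod_{A\in\pi}\Big(y^{1-|A|}\sum_{\pi'}(|\pi'|-1)!\,s^{|\pi'|}\Big),\]
where $\pi$ runs over the partitions of $[m]$ and $\pi'$ over those of $A$.

\begin{lem}\label{lem:elim}
Let $y_i,\gamma_i\geq1$ satisfy $\Theta_m(y_i)\leq s\gamma_i^m$ for $1\leq m\leq q_i$. Let $\beta(P)$ be the maximum of $\sqrt{y_iy_{i'}}$ over all pairs of distinct vertices of $P$, with $\beta(\emptyset)=1$. Then
\[|\kappa(M_{P_1},\dots,M_{P_q})|\leq s^{\rk(\mathcal H)}\prod_{l=1}^q\beta(P_l)\prod_{i\in V}\gamma_i^{q_i}.\]
\end{lem}

\begin{proof}
We use induction on the rank. If it is zero, all the patterns are empty and the cumulant is $0$ or $1$.

\medskip\noindent\textbf{Removing cut vertices.} Suppose that deleting $j$ disconnects its component. Then $\mathcal H$ is the union of two graphs that meet only at $j$, each with an edge at $j$. Every block is a clique, so it lies in one of the two graphs. Replace $j$ by two copies, one in each graph, with independent labels and with the same $y_j,\gamma_j$.

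By (F3), the joint law of the $M_{P_l}$ is unchanged. The rank and the $\beta(P_l)$ are also unchanged, and $q_j$ is divided between the copies. Each such step adds a component with at least one edge. After finitely many steps, there is no cut vertex.

\medskip\noindent\textbf{Induction step.} Let $j$ minimize $y_j$ among the non-isolated vertices. Apply (F2), conditioning on all the labels except $k_j$. This gives a sum over the partitions $\pi$ of the $q_j$ patterns that contain $j$. By the moment formula for cumulants, the conditional cumulant of $A\in\pi$ is
\[\sum_{\pi'}(-1)^{|\pi'|-1}(|\pi'|-1)!\prod_{T\in\pi'}\E_{k_j}\prod_{l\in T}M_{P_l}=\sum_{\pi'}(-1)^{|\pi'|-1}(|\pi'|-1)!\,s^{|\pi'|}M_{P(\pi')},\]
where $\pi'$ runs over the partitions of $A$ and $P(\pi')$ is a pattern on $V\setminus\{j\}$. By multilinearity, we are left with cumulants of new families of patterns.

In each new family, no $q_i$ has increased. Its graph contains $\mathcal H-j$ and has no edge between distinct components of $\mathcal H$. Since $j$ is neither isolated nor a cut vertex, its rank is $\rk(\mathcal H)-1$. We claim that
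\begin{equation}\label{eq:budget}
\beta(P(\pi'))\leq y_j^{1-|A|}\prod_{l\in A}\beta(P_l).
\end{equation}
By the choice of $j$, we have $\beta(P_l)\geq y_j$ for all $l\in A$. This proves \eqref{eq:budget} if $P(\pi')$ is empty, or if the pair $i,i'$ that defines $\beta(P(\pi'))$ lies in a single $P_l$. Otherwise, $i$ lies in $P_l$ and $i'$ in $P_{l'}$ with $l\neq l'$. Both patterns contain $j$, so $\beta(P_l)\beta(P_{l'})\geq y_j\sqrt{y_iy_{i'}}$, and \eqref{eq:budget} follows again.

By the induction hypothesis and \eqref{eq:budget}, the cumulant is at most
\[\Theta_{q_j}(y_j)\,s^{\rk(\mathcal H)-1}\prod_l\beta(P_l)\prod_{i\neq j}\gamma_i^{q_i}\]
in absolute value. We conclude with $\Theta_{q_j}(y_j)\leq s\gamma_j^{q_j}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cum}}

\textbf{Choice of the weights.} We show that for each $d\geq1$ there are $y,\gamma\geq1$ such that
\begin{equation}\label{eq:weights}
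\Theta_m(y)\leq s\gamma^m\ \text{ for }1\leq m\leq d,\qquad\text{and}\qquad y^{d/2}\gamma^d\leq\omega_0(d).
\end{equation}
The exponential formula gives $\sum_{m\geq0}\Theta_m(y)u^m/m!=(1-s(e^{u/y}-1))^{-y}$. Let $\mathcal N$ be a negative binomial variable with $\E e^{u\mathcal N}=(1-s(e^u-1))^{-y-1}$, and set $U=(1+\mathcal N)/y$. Differentiating once in $u$ shows that $\Theta_m(y)=s\,\E U^{m-1}$. So the first part of \eqref{eq:weights} holds with $\gamma^d=1\vee\E U^d$. Note that $\E e^{\xi\mathcal N}=2^{y+1}$.

If $d\leq\xi$, take $y=1$. Then $\E U^d\leq\E e^{\xi\mathcal N}=4=\omega_0(d)$.

If $d>\xi$, take $y=(d/\xi)e^{\xi/d-1}\in[1,d/\xi]$. Since $w^d\leq(d/(e\xi))^de^{\xi w}$ for $w\geq0$, we get $\E U^d\leq2^{y+1}$. Hence
\[y^d\gamma^{2d}\leq e^\xi\pa{\frac d{e\xi}}^d4^{1+d/\xi}\leq\omega_0(d)^2.\]

\noindent\textbf{Conclusion.} The vanishing statement follows from (F1) and (F3). We may therefore assume that the sharing condition holds and, by (F1), that the union of the $B_l$ is connected. We use induction on $v$.

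Suppose that a row $j$ with $d_j=2$ lies in two pairs, say $B_1=\{i,j\}$ and $B_2=\{j,i'\}$. If $q=2$, then $i=i'$ and the cumulant is $s-s^2\leq s$. If $q>2$, condition on all the labels except $k_j$. Both variables have conditional mean $s$, and their conditional covariance is $sM_{ii'}-s^2$. By (F1) and (F2), the cumulant equals $s\,\kappa(M_{\{i,i'\}},M_{B_3},\dots,M_{B_q})$. The other multiplicities are unchanged, so the induction hypothesis applies.

If there is no such row, then every row with $d_i\leq2$ lies in some $B_l$ of size larger than $2$. Lemma \ref{lem:elim} and \eqref{eq:weights} bound the cumulant by $s^{v-1}\prod_iy_i^{d_i/2}\gamma_i^{d_i}\leq s^{v-1}\prod_i\omega_0(d_i)$. By \eqref{eq:xi}, $\omega_0(1)$ and $\omega_0(2)$ are bounded uniformly in $K$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:Omega}}
For $z\leq(1-\eta)\xi_*$, the terms of $\Omega$ with $d>\xi$ and $d\geq3$ sum to at most
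\[\frac{4e^\xi}\eta\pa{\frac z{\xi_*}}^\xi=\frac{16}\eta\pa{\frac{ez}\xi}^\xi\leq\frac{16e^z}\eta.\]
The other terms sum to at most $16e^z$. This proves both bounds for $z\geq z_0=0.04$, and $z_0\leq\xi_*/2$. The function $\Psi$ is convex with $\Psi(0)=1$. So $\Psi(z)\leq1+Cz$ on $[0,z_0]$.\qed

\subsection{Proof of Proposition \ref{prop:cube}}
Let $c_b$ be the $b$-th cumulant of a random sign. Then $c_2=1$, and $|c_b|\leq C^bb!$ because $\log\cosh$ is analytic near $0$. In \eqref{eq:wick}, $\pi$ now runs over the partitions of $\alpha$ into even blocks, each inside one column, and it carries the weight $\prod_Bc_{|B|}$.

By Lemma \ref{lem:cum}, a non-zero term has $d_1,d_2\geq1$ and at most $\sum_B(|B|-2)$ rows $i\geq3$ with $d_i=1$. Fix $\theta\in(0,1]$. The bound of Lemma \ref{lem:cum} remains valid if we give the weight $\sqrt\theta$ to each such row and the weight $\theta^{-(|B|-2)/2}$ to each block.

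We now sum over $\pi$. A column with $h$ entries contributes at most $\tilde m_h$, where $\tilde m_0=\tilde m_2=1$, $\tilde m_h=0$ for odd $h$, and $\tilde m_h=C^hh!\,\theta^{-(h-2)/2}$ otherwise. Here we used that $\prod_B|B|!$ sums to at most $2^hh!$ over the partitions of $[h]$. The sum of $1/\alpha!$ over the matrices with row sums $d_i$ and column sums $h_j$ is $(2d)!/(\prod_id_i!\prod_jh_j!)$. So $A_d$ is replaced by
\[\eps^{4d}(2d)!\ [w^{2d}]\Big(\sum_{h\leq D}\frac{\tilde m_h^2w^h}{h!}\Big)^p\ \times\ [z^{2d}]\ \Omega'(z)^2\exp\pa{ns^2(\Omega(z)+\theta z)}.\]

Let $\eta>0$ be small in terms of $\delta$. Take $\theta=1\wedge(\eta\lambda\sqrt d/\rho)$ and $w=\sqrt{2d/p}$, and keep the value $z\leq2\lambda\sqrt d$ used in the proof of Theorem \ref{thm:lower}. Then $ns^2\theta z\leq2\eta d$. Moreover,
\[\frac{Dw}\theta\leq\sqrt{\frac{D^3}p}\vee\frac{\sqrt2D\rho}{\eta\bar\Delta^2}\]
is as small as we wish when $c_\delta$ is small. Since $h!\leq2D^{h-2}$ for $2\leq h\leq D$, the sum over $h$ is then at most $1+(1+\eta)w^2/2$. By Stirling's formula, the first factor is at most $C\sqrt d\,e^{\eta d}\lambda^{2d}m_{2d}$.

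Hence \eqref{eq:saddle} holds with an extra factor $C\sqrt d\,e^{3\eta d}$. Since $\rho\leq1-\delta$, our bounds on $A_d$ decay geometrically at a rate depending only on $\delta$. They absorb this factor when $\eta$ is small.\qed

\section{Proof of Theorem \ref{thm:upper}}

We use two constructions. Section \ref{sec:reg} treats case (ii), and case (i) when $\lambda\leq K^{-\delta/8}$. Section \ref{sec:paths} treats case (i) when $\lambda\geq K^{-\delta/8}$.

In this appendix, $c$ and $C$ depend only on $\delta$. The constants $r_0$ and $q_0$ are chosen large after them. Finally $K$, and $1/\rho$ in case (ii), are taken large. The assumptions give
\begin{equation}\label{eq:basic}
e^L=1/\rho\leq K^{1-\delta},\qquad\eps^2n/K\leq\sqrt\rho,\qquad\bar\Delta^2=\lambda^2/\eps^2\geq\sqrt K.
\end{equation}
Given the labels, the columns of $Y$ are i.i.d.\ $\mathcal N(0,\Sigma)$ with $\Sigma=I+\eps^2M$. The operator norm $\|\Sigma\|$ equals $1+\eps^2n_{\max}$, where $n_{\max}$ is the size of the largest cluster. Let $\eta=6$ in case (i) and $\eta=\delta/20$ in case (ii). Define $\mathcal E=\{\|\Sigma\|\leq1+\eta\}$.

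\begin{lem}\label{lem:bad}
Let $D_1\leq C\log^2(K)/\lambda^2$. If $\E[f^2\mid k]\leq K^{CD_1}\|\Sigma\|^{D_1}$ for all labels $k$, then $\E[(f-x)^2\1_{\mathcal E^c}]\leq K^{-2}$.
\end{lem}

\begin{proof}
For $u>\eta/\eps^2\geq6n/K$, we have $\mathbb P(n_{\max}\geq u)\leq K(en/(Ku))^u\leq K2^{-u}$. So the expectation is at most $4K^{CD_1+1}\sum_{u>\eta/\eps^2}e^{D_1\eps^2u}2^{-u}$. By \eqref{eq:basic}, $D_1\eps^2\log K\to0$ as $K\to\infty$, and $\eps^{-2}\geq\sqrt K/\log K$. The claim follows.
\end{proof}

\subsection{Regular graphs and extrapolation}\label{sec:reg}

\paragraph{Parameters.} Here $\lambda\leq1$ and $\lambda\wedge\rho\leq K^{-\delta/8}$. Let $\zeta=\delta/20$ and $\nu=(1+\eta)^2/\lambda^2$. Let $\chi=\delta/4$ in case (i) and $\chi=1$ in case (ii). Let $r$ be the smallest even integer at least $r_0\vee(1+\zeta)L$, and set
\[t_0=\lceil er\nu/\chi^2\rceil,\qquad J=\lfloor\zeta t_0\rfloor,\qquad\mathcal T=\{t_0,\dots,t_0+3J\},\qquad N_t=r(t+2).\]
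We have $r\leq2\log K$, and for $t\in\mathcal T$,
\begin{equation}\label{eq:t}
t\geq r\vee c\log K,\qquad tK^2/n\leq Cre^L,\qquad t\leq n/4.
\end{equation}
Our estimator has degree at most $D_1=N_{t_0+3J}$. This is at most $C_\delta(1+L)^2/\lambda^2$ in case (i). It is at most $(1+\delta)eL^2/\lambda^2$ in case (ii), since $(1+\zeta)^4(1+3\zeta)<1+\delta$.

\paragraph{Extrapolation weights.} For a rational function $R$, let $\mathcal L(R)$ be the constant term of its Laurent expansion at infinity. It is the mean of $R$ on any circle centered at $0$ that encloses the poles. Define
\[\Pi_h(\tau)=\prod_{l=1}^h\big(r(\tau+2)-2l+1\big),\qquad R_{u,h}(\tau)=\frac{(\tau)_u}{\Pi_h(\tau)}.\]
Let $(\Lambda_t)_{t\in\mathcal T}$ be the Lagrange basis for the nodes $\mathcal T$, and set $\alpha_t=\Pi_J(t)\,\mathcal L(\Lambda_t/\Pi_J)$. Then
\begin{equation}\label{eq:alpha}
\sum_t\alpha_tR_{u,h}(t)=\mathcal L(R_{u,h})\quad\text{for }u\leq2J,\ h\leq J,\qquad\text{and}\qquad\sum_t|\alpha_t|\leq e^{7t_0}.
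\end{equation}
The identity holds because $\Pi_JR_{u,h}$ is a polynomial of degree at most $3J$. For the inequality, we use the circle $|\tau|=t_0$. On it, $|\Pi_J(t)/\Pi_J(\tau)|\leq6^J$ and $\sum_t|\Lambda_t(\tau)|\leq(6t_0)^{3J}/(3J)!\leq e^{6t_0}$.

\paragraph{The estimator.} Let $H_r$ be the monic Hermite polynomial. It satisfies $H_r'=rH_{r-1}$ and $\E H_r(y+Z)=y^r$ for $Z\sim\mathcal N(0,1)$. With $S$ uniform among the $t$-subsets of $\{3,\dots,n\}$, and $U$ uniform on the unit sphere of $\R^p$, define
\[\Phi_t(w)=\frac{K^t}{m_{N_t}}\,\E_S\prod_{i\in S\cup\{1,2\}}\eps^{-r}H_r(w_i),\qquad\Phi=\sum_t\alpha_t\Phi_t,\qquad f(Y)=\E_U\Phi(YU).\]

\paragraph{Decomposition of the risk.} Fix the labels and unit vectors $U,U'$. Then $YU$ and $YU'$ are jointly Gaussian, with covariance $\Sigma$ and cross-covariance $\langle U,U'\rangle\Sigma$. By the Hermite expansion,
\[\E[\Phi(YU)\Phi(YU')\mid k]=\sum_{a\geq0}\frac{\langle U,U'\rangle^a}{a!}\langle T_a,\Sigma^{\otimes a}T_a\rangle,\qquad T_a=\E[\nabla^a\Phi(YU)\mid k].\]
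For independent uniform $U,U'$, we have $0\leq\E\langle U,U'\rangle^a\leq m_ap^{-a/2}$. For $\mathbf a\in\N^n$, write $a=|\mathbf a|$ and $\phi^{\mathbf a}=\E[\partial^{\mathbf a}\Phi(YU)\mid k]$. We obtain
\begin{equation}\label{eq:risk}
\E[f\mid k]=\phi^0,\qquad\mathrm{Var}(f\mid k)\leq\sum_{\mathbf a\neq0}m_a\,p^{-a/2}\|\Sigma\|^a\frac{(\phi^{\mathbf a})^2}{\mathbf a!}.
\end{equation}
The $i$-th entry of $YU$ is $\eps z_{k_i}$ plus standard Gaussian noise, where $z\sim\mathcal N(0,I_K)$. Hence $\phi^{\mathbf a}=\sum_t\alpha_t\phi_t^{\mathbf a}$ with
\[\phi_t^{\mathbf a}=\eps^{-a}\prod_i(r)_{a_i}\ \frac{K^t}{m_{N_t}}\ \E_S\Big[\1_{S\supset B_0}\,\E_z\prod_{i\in S\cup\{1,2\}}z_{k_i}^{r-a_i}\Big],\qquad B_0=\{i\geq3:a_i>0\}.\]
Let $Q=\sum_{b\leq K}z_b^r$. For $j\geq0$, $\mathbf a\in\{0,\dots,r\}^{j+2}$ and labels $\ell\in[K]^{j+2}$, define
\[\Gamma_t(j,\mathbf a,\ell)=\frac{(t)_j}{m_{N_t}}\,\E_z\Big[Q^{t-j}\prod_{i=1}^{j+2}z_{\ell_i}^{r-a_i}\Big],\]
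with $\Gamma_t=0$ if $j>t$. In $\phi_t^{\mathbf a}$, write $z_{k_i}^r=Q/K+(z_{k_i}^r-Q/K)$ for $i\in S\setminus B_0$, and expand. We get one term for each set $B$ with $B_0\subset B\subset\{3,\dots,n\}$. With $j=|B|$, this term is
\[\eps^{-a}\prod_i(r)_{a_i}\ \frac{K^j}{(n-2)_j}\ \Gamma_t(j,\mathbf a,k_{\{1,2\}\cup B}),\]
centered in each $k_i$ with $i\in B\setminus B_0$. These terms are orthogonal, and centering reduces the $L^2$ norm. Also $\binom{n-2}j/(n-2)_j^2\leq(2/n)^j/j!$ for $j\leq n/4$. So \eqref{eq:risk} yields
\begin{equation}\label{eq:norm}
\E[(f-x)^2\1_{\mathcal E}]\leq\Big\|\sum_t\alpha_t\Gamma_t-\Gamma^\circ\Big\|_*^2,\qquad\|\Gamma\|_*^2:=\sum_{j\geq0}\frac{(2K^2/n)^j}{j!}\sum_{\mathbf a}m_a\nu^{a/2}\prod_i\frac{(r)_{a_i}^2}{a_i!}\ \E_\ell\,\Gamma^2.
\end{equation}
Here $\ell$ is uniform and $\Gamma^\circ=\1\{j=0,\ \mathbf a=0,\ \ell_1=\ell_2\}$.

We call the $j+2$ rows above \emph{marked}. Expanding $Q^{t-j}$ amounts to summing over the labels of $t-j$ further rows, for which we set $a_i=0$. Thus
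\[\Gamma_t=\frac{(t)_j}{m_{N_t}}\sum_{\text{unmarked labels}}\ \prod_{b\leq K}m_{g_b},\]
where $g_b$ is the sum of $r-a_i$ over the rows with label $b$. Let $G=\sum_bg_b=N_t-a$ and $v=G-\max_bg_b$. We write $\Gamma_t=\Gamma_t^{\rm main}+\Gamma_t^{\rm rem}$, where $\Gamma_t^{\rm main}$ collects the terms with $j,a,v\leq J$.

\begin{lem}\label{lem:main}
We have $\|\sum_t\alpha_t\Gamma_t^{\rm main}-\Gamma^\circ\|_*^2\leq K^{-1-\delta/4}$.
\end{lem}

\begin{lem}\label{lem:rem}
For $t\in\mathcal T$, we have $\|\Gamma_t\|_*^2\leq e^{Ct}$ and $\|\Gamma_t^{\rm rem}\|_*^2\leq e^{Ct}(e^{-crJ}+r^{-J/2})$.
\end{lem}

Since $J\geq\zeta t_0/2\geq c\log K$, Lemma \ref{lem:rem} and \eqref{eq:alpha} give $\|\sum_t\alpha_t\Gamma_t^{\rm rem}\|_*^2\leq K^{-2}$ for large $r_0$. With Lemma \ref{lem:main}, this bounds \eqref{eq:norm} by $\delta/(2K)$.

Each $\phi_t^{\mathbf a}$ is a sum of non-negative functions of $t+2$ labels, so $0\leq\phi_t^{\mathbf a}\leq K^{t+2}\E\phi_t^{\mathbf a}$. Together with \eqref{eq:alpha}, \eqref{eq:risk} and $\|\Gamma_t\|_*^2\leq e^{Ct}$, this gives the hypothesis of Lemma \ref{lem:bad}. Hence $\E(f-x)^2\leq\delta/K$.

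\subsubsection{Proof of Lemma \ref{lem:main}}
In a main term, $\max_bg_b$ is attained at a unique label $b_0$. Suppose that exactly $i$ unmarked rows have another label. Then $ri\leq v\leq J$, and these rows can be chosen in $\binom{t-j}i$ ways. Since $m_{N_t-2h}/m_{N_t}=1/\Pi_h(t)$, we have for $j,a\leq J$
\[\Gamma_t^{\rm main}=\sum_{b_0,\,i}\frac1{i!}\sum_{\text{labels of the $i$ rows}}R_{u,h}(t)\prod_{b\neq b_0}m_{g_b},\qquad u=j+i,\quad h=\frac{a+v}2.\]
The sums are restricted to $v\leq J$ and $a+v$ even. Only $R_{u,h}(t)$ depends on $t$. By \eqref{eq:alpha}, summing against $\alpha_t$ replaces it by $\mathcal L(R_{u,h})$.

This number vanishes when $h>u$. So we may assume $a+v\leq2u$, which implies $a+(r-2)i\leq2j$. For $j=0$, this forces $a=i=v=0$. Since $\mathcal L(R_{0,0})=1$, the terms with $j=0$ sum exactly to $\Gamma^\circ$.

Let $j\geq1$. Then $a\leq2j$ and $u\leq2j$. Each row with a label other than $b_0$ contributes $r$ to $a+v$, so there are at most $4j/r$ such rows. In particular, $b_0$ is the majority label of $\ell$. The probability that $\ell$ has this form is at most $2^{j+2}K^{-j-1+4j/r}$.

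Using the circle $|\tau|=4u$, we get $|\mathcal L(R_{u,h})|\leq(5u)^u(ru)^{-h}$. Also $\prod_{b\neq b_0}m_{g_b}\leq v^{v/2}\leq(ru)^{v/2}$. Therefore
\[\Big|\sum_t\alpha_t\Gamma_t^{\rm main}\Big|\leq\sum_{i\leq4j/r}\frac{K^i(10j)^{j+i}}{i!}(rj)^{-a/2}\leq(Cj)^jK^{4j/r}(rj)^{-a/2}.\]
Next, $\sum_{|\mathbf a|=a}\prod_i(r)_{a_i}^2/a_i!\leq(3r^2j)^a/a!$ and $m_{2h}/(2h)!=1/(2^hh!)$. Since $9r^2\nu/2\leq2rt_0$ and $j\leq t_0$,
\[\sum_{|\mathbf a|\leq2j}m_a\nu^{a/2}(rj)^{-a}\prod_i\frac{(r)_{a_i}^2}{a_i!}\leq\sum_{h\leq j}\frac{(2rt_0)^h}{h!}\leq\pa{\frac{2ert_0}j}^j.\]
Combining these bounds with \eqref{eq:basic} and \eqref{eq:t}, the squared norm is at most
\[\frac1K\sum_{j\geq1}\pa{\frac{Crt_0K^{1+12/r}}n}^j\leq\frac1K\sum_{j\geq1}\pa{Cr^2K^{-\delta+12/r}}^j.\]
This is at most $K^{-1-\delta/4}$ when $r_0\geq24/\delta$ and $K$ is large.\qed

\subsubsection{Proof of Lemma \ref{lem:rem}}
Write $N=N_t$ and $\mathcal S=\sum_bg_b\log(G/g_b)$. At most $t+2$ of the $g_b$ are non-zero, so
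\begin{equation}\label{eq:ent}
\frac{\prod_bm_{g_b}}{m_N}\leq2^{t+2}\pa{\frac eN}^{a/2}e^{-\mathcal S/2}.
\end{equation}
Fix $\zeta_1\in(0,1)$ with $2\zeta_1\log(e/\zeta_1)\leq\zeta/8$. Call a row \emph{heavy} if $r-a_i\geq\zeta_1r$, and \emph{light} otherwise. Unmarked rows are heavy.

\medskip\noindent\textbf{Sum over the labels.} We claim that, for any labels of the light rows,
\begin{equation}\label{eq:col}
\sum_{\text{heavy labels}}e^{-\mathcal S/4}\leq e^{Ct}.
\end{equation}
Note that $e^{-\mathcal S/4}$ is the product over the rows of $(g_b/G)^{(r-a_i)/4}$, where $b$ is the label of row $i$. Let $A=K^{4/(\zeta_1r)}$, and call $b$ \emph{frequent} if $g_b/G>1/A$. Group the labelings according to their frequent labels and the corresponding values $g_b$. There are at most $(KN+1)^A$ groups.

Within a group, we sum over the label of each heavy row separately. Frequent labels contribute at most $1$, and the others at most $KA^{-\zeta_1r/4}=1$. So the sum is at most $(KN+1)^A2^{t+2}$. If $\rho\leq K^{-\delta/8}$, then $A\leq C$. If $\lambda\leq K^{-\delta/8}$, then $t\geq K^{\delta/4}$ and $A\leq\sqrt t$ for large $r_0$. In both cases \eqref{eq:t} gives \eqref{eq:col}.

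The average over the heavy marked labels carries a factor $1/K$ for each such row. We bound the remaining sum of squares by the square of the sum. With \eqref{eq:ent} and \eqref{eq:col}, this gives
\[\E_\ell\,\Gamma_t^2\leq e^{Ct}\,t^{2j}(e/N)^a\,K^{-\#\{\text{heavy marked rows}\}}.\]
If we keep only the terms with $\mathcal S\geq\mathcal S_0$, we gain a factor $e^{-\mathcal S_0/2}$.

\medskip\noindent\textbf{Sum over $\mathbf a$.} Since $N\geq er^2\nu/\chi^2$, we have $m_a\nu^{a/2}(e/N)^a\leq\sqrt2\,(a/N)^{a/2}(\chi/r)^a$. This is where the constant $e$ enters. Using $t^j/j!\leq e^t$, we get
\begin{equation}\label{eq:rem}
\|\Gamma_t\|_*^2\leq e^{Ct}\sum_{j\leq t}\pa{\frac{2tK^2}n}^j\sum_{\mathbf a}\pa{\frac aN}^{a/2}\prod_{i=1}^{j+2}\psi(a_i),\qquad\psi(h)=\frac{(r)_h^2\chi^h}{h!\,r^h}\,K^{-\1\{r-h\geq\zeta_1r\}}.
\end{equation}
Since $(r)_h^2/(h!r^h)\leq\binom rh$, the heavy values of $h$ contribute at most $(1+\chi)^r/K$ to $\sum_h\psi(h)$. In case (i), $e^L(1+\chi)^r/K\leq K^{-\delta/2}$. In case (ii), $r\leq0.6\log K$, so $e^L2^r/K\leq K^{-0.08}$. For a light value $h=r-y$,
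\[\psi(h)\leq\binom ry\frac{r^y}{y!}\,\frac{r!}{r^r}\leq(e/\zeta_1)^{2\zeta_1r}\,e\sqrt r\,e^{-r}\leq e\sqrt r\,e^{-L-3\zeta r/8},\]
because $L\leq(1-\zeta/2)r$. By \eqref{eq:t}, we conclude that $(2tK^2/n)\sum_h\psi(h)\leq e^{-cr}$. Rows $1$ and $2$ contribute at most $4^r\leq e^{Ct}$. So the $j$-th term of \eqref{eq:rem} is at most $e^{Ct-crj}$. This proves the first claim.

\medskip\noindent\textbf{The remainder.} Its terms are of three kinds.
\begin{itemize}
\item The terms with $j>J$ contribute at most $e^{Ct-crJ}$.
\item If $j\leq J$ and $a>J$, then $a\leq r(J+2)\leq N/3$. Hence $(a/N)^{a/2}\leq(J/N)^{J/2}\leq r^{-J/2}$.
\item If $j,a\leq J$ and $v>J$, then $G\geq N/2\geq20rJ$. If $v\geq G/2$, then $\mathcal S\geq G\log2$. Otherwise $\mathcal S\geq v\log(G/v)$, which is concave in $v\in[J,G/2]$. In both cases $\mathcal S\geq J\log r$, and we gain a factor $r^{-J/2}$.
\end{itemize}
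This proves the second claim.\qed

\subsection{Products of path counts}\label{sec:paths}

Here $K^{-\delta/4}\leq\lambda^2\leq\log K$. We reset the parameters as
\[q=\big\lceil q_0\vee L\vee\lambda\sqrt{\log K}\big\rceil,\qquad\nu=200q/\lambda^2,\qquad\chi=\delta/100,\qquad t=\lceil150\nu/\chi^2\rceil.\]
Then $\lambda^2\leq q\leq2\log K$, $t\leq Cq/\lambda^2$ and $qt\geq\chi^{-2}\log K$. Also $tK^2/n\leq Cqe^L$, so $qt\leq n/8\leq p/8$. Our estimator has degree $D_1=2q(t+1)\leq Cq^2/\lambda^2$, as required in case (i).

\paragraph{The estimator.} For a $t$-subset $S$ of $\{3,\dots,n\}$, let $P$ be the path from $1$ to $2$ that visits $S$ in a uniformly random order. Set $h_S(M)=\E_P\prod_{e\in P}M_e$. With $S$ uniform, define
\[\phi(M^{(1)},\dots,M^{(q)})=K^t\,\E_S\prod_{l=1}^qh_S(M^{(l)}).\]
Below, $\phi$ and its derivatives are evaluated at $M^{(1)}=\dots=M^{(q)}=M$. In particular, $\E[x\phi]=1/K$.

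Choose $q$ disjoint sets of $\lfloor p/q\rfloor$ columns. For $e=\{i,i'\}$ and a column $b$, let $Z_e^b=\eps^{-2}Y_{ib}Y_{i'b}$. We obtain $f$ from $\phi$ by replacing each monomial $\prod_{e\in P}M_e^{(l)}$ with the average of $\prod_{e\in P}Z_e^{b(e)}$ over the injections $b$ from $P$ to the $l$-th set of columns.

Given the labels, the vectors $Z^b$ are independent, with mean $M$ and covariance at most $\eps^{-4}\|\Sigma\|^2I$. Expand $f$ in the centered variables $Z^b-M$. Terms that use different sets of columns are orthogonal. Since $\lfloor p/q\rfloor-t\geq p/(4q)$, we get
\begin{equation}\label{eq:ustat}
\E[f\mid k]=\phi,\qquad\E[f^2\mid k]\leq\sum_{\mathbf F}\pa{4q\|\Sigma\|^2/\lambda^2}^{|\mathbf F|}(\partial^{\mathbf F}\phi)^2,
\end{equation}
where $\mathbf F$ runs over the sets of variables of $\phi$. On $\mathcal E$, the base of the power is at most $\nu$. For independent $S,S'$, with paths $P,P'$, it follows that
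\begin{equation}\label{eq:Xi}
\E[(f-x)^2\1_{\mathcal E}]\leq K^{2t}\,\E\,\Xi^q-\frac1K,\qquad\Xi=\E_{P,P'}\sum_{F\subset P\cap P'}\nu^{|F|}\prod_{e\in(P\cup P')\setminus F}M_e.
\end{equation}

\paragraph{Second moment.} Let $j=|S\cap S'|$. Each value $j$ has probability at most $(2t^2/n)^j/j!$. If $j=0$, then $\Xi$ is the indicator that $2t+2$ labels are equal. This case contributes at most $1/K$ to $K^{2t}\E\,\Xi^q$.

Let $j\geq1$. A given set of $g$ edges lies in $P$ with probability at most $2^g/(t)_g$ for $g\leq t$, as one sees by contracting these edges. For $g=t+1$, the probability is at most $1/t!$. Both bounds are at most $(2e/t)^g$. The set $F$ lies on the $j+2$ common rows, so there are at most $(9j^2/2)^g/g!$ choices with $|F|=g$. The total weight in $\Xi$ of these sets is therefore at most $(\chi^2j^2/t)^g/g!$.

Suppose that the labels take $h$ distinct values on $S\cup S'\cup\{1,2\}$. Since $P\cup P'$ is connected, only sets with $|F|\geq h-1$ contribute. With $w=\chi j/t\leq1$, this gives
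\begin{equation}\label{eq:point}
\Xi\leq w^{h-1}\sum_{g\geq0}\frac{(\chi^2j^2/(tw))^g}{g!}=w^{h-1}e^{\chi j}.
\end{equation}
We use \eqref{eq:point} for $q-1$ of the factors of $\Xi^q$, and we integrate the last factor over the labels.

Each component of $(P\cup P')\setminus F$ contains a common row. If $j<t$, two common rows are joined in this graph by a stretch of $P$ through $S\setminus S'$. So there are at most $h^*$ components, where $h^*=j+1$ if $j<t$ and $h^*=j+2$ if $j=t$. The labels are constant on the components and take $h\leq h^*$ values with probability at most $2^{j+2}(t+2)^{h^*-h}K^{h-(2t+2-j)}$.

Summing over $h$, the value $j$ contributes to $K^{2t}\E\,\Xi^q$ at most
\[4K^{h^*-j-2}\pa{\frac{4et^2K^2e^{\chi q}}{nj}}^j\pa{w^{q-1}+\frac{t+2}K}^{h^*-1}.\]
The product of the two bases is at most
\[Cqe^{L+\chi q}\pa{\chi^{q-1}+t^2/K}\leq e^{-q}+K^{-\delta/3}\leq e^{-\delta q/7}.\]
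Here we used $L\leq q\leq2\log K$, $e^L\leq K^{1-\delta}$ and $t^2\leq Cq^2K^{\delta/2}$. The second base is at most $2$. So \eqref{eq:Xi} is at most
\[\frac4K\sum_{j\geq1}e^{-\delta qj/7}+8e^{-\delta qt/7}\leq\frac\delta{2K}\]
for large $q_0$. Finally, \eqref{eq:ustat} and \eqref{eq:point} give $\E[f^2\mid k]\leq K^{2t}e^{\chi qt}\|\Sigma\|^{D_1}$. Lemma \ref{lem:bad} applies, and $\E(f-x)^2\leq\delta/K$. This completes the proof of Theorem \ref{thm:upper}.\qed

\end{document}
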